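\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\rd}{{\mathrm d}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\title[Cremona inequivalent quartic K3 surfaces]{A short proof that isomorphic quartic K3 surfaces need not be Cremona equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Oguiso's theorem that two smooth quartic surfaces in $\P^3$ can be isomorphic without being Cremona equivalent. A Jacobian computation and B\'ezout's theorem replace the log Noether--Fano inequality. One vector in a lattice of rank three replaces the study of the automorphism group.
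\end{abstract}

\maketitle

\section{Introduction}

All varieties in this note are complex.

Two subvarieties of $\P^n$ are \emph{Cremona equivalent} if some element of $\Bir(\P^n)$ restricts to a birational map between them. They are \emph{projectively equivalent} if this element can be taken in $\Aut(\P^n)$. The starting point of \cite{Og17} is a question of Truong:

\begin{question}
Must two birational subvarieties of $\P^n$ be Cremona equivalent?
\end{question}

By work of Mella and Polastri, the answer is yes in codimension at least two \cite{MP09} and no for hypersurfaces \cite{MP12}. One may then restrict to smooth hypersurfaces of the same degree that are isomorphic. For $n \ge 3$ these are even projectively equivalent, except possibly for quartics in $\P^3$ (see \cite{MM63}). Oguiso settled the remaining case \cite[Theorem 1.4]{Og17}, and our purpose is to give a simpler proof of his result:

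\begin{theorem}[Oguiso]\label{main}
Some K3 surface has two embeddings in $\P^3$ whose images, smooth quartic surfaces $S_1$ and $S_2$, are not Cremona equivalent.
\end{theorem}

Like Oguiso, we reduce Cremona equivalence to projective equivalence by a criterion of Takahashi (\cite[Theorem 2.3, Remark 2.4]{Ta98}, \cite[Proposition 1.7]{Og17}). We prove it from scratch in Section \ref{sect4}.

\begin{proposition}\label{linear}
Let $S \subset \P^3$ be a smooth quartic surface on which every irreducible curve of degree less than $16$ is the complete intersection of $S$ with another surface. If $\varphi \in \Bir(\P^3)$ maps $S$ birationally onto a quartic surface $S'$, then $\varphi \in \Aut(\P^3)$.
\end{proposition}

Both halves of the original argument become simpler.

First, the criterion is proved in \cite[Appendix]{Og17} by resolving $\varphi$ and applying the Noether--Fano inequality of \cite{Ta98} to the klt pair $(\P^3, (1-\epsilon)S)$. Later work on the related problem of Gizatullin either quotes the criterion \cite{PQ} or refines it by the volume preserving Sarkisov program \cite{APZ}, \cite{AGP}. We compare the degrees of three divisors on $\P^3$ itself: the Jacobian divisor of $\varphi^{-1}$ and the pull-backs of two surfaces. This needs neither a resolution nor any result on log pairs.

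Second, Oguiso's surface has Picard number two, and an isometry of its N\'eron--Severi lattice exchanges the two polarizations. To show that no automorphism carries one to the other, he takes a very general period and uses the transcendental lattice, the discriminant group and the global Torelli theorem. In our example, of Picard number three, the N\'eron--Severi lattice already tells the polarizations apart. We quote only two standard theorems on K3 surfaces, stated in Section \ref{sect2}, and both are used in \cite{Og17} as well.

Several ideas below come from earlier work. The use of a lattice divisible by $4$, with large discriminant, is Oguiso's. Our use of B\'ezout's theorem merges two intersection computations in Takahashi's argument, as presented in \cite[Appendix]{Og17}. The degree count is modelled on Noether's classical equations for plane Cremona maps. Its first consequence is that $\varphi$ is volume preserving and extracts divisors only over curves in $S$; such statements are known from the work of Araujo, Corti and Massarenti \cite{ACM} (see also \cite{APZ}).

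The paper \cite{Og17} also constructs determinantal quartics that are Cremona equivalent but not projectively equivalent. That construction is independent of Theorem (\ref{main}) and is not treated here; Reede \cite{Re} identifies the map in it with the classical cubo-cubic transformation.

\section{Notation and preliminary results.}\label{sect2}

For a projective K3 surface $S$ we identify the Picard group with the N\'eron--Severi lattice $\NS(S)$, and write $(u,v)$ and $(u^2)$ for intersection numbers. By adjunction, $(C^2) \ge -2$ for every irreducible curve $C \subset S$. The real classes of positive square form two opposite cones, and the one containing the ample classes is the \emph{positive cone}. We need the following two theorems.

\begin{theorem}[{\cite[Corollary 2.9]{Mo84}}]\label{exist}
Every even lattice of signature $(1, \rho-1)$ with $\rho \le 10$ is isometric to $\NS(S)$ for some projective K3 surface $S$.
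\end{theorem}

\begin{theorem}[{\cite{SD74}; see \cite[Theorem 5]{Mori}}]\label{embed}
Let $h$ be a nef class with $(h^2) = 4$ on a K3 surface $S$. Then $|h|$ embeds $S$ in $\P^3$ as a quartic, unless some irreducible curve $C \subset S$ satisfies one of the following:
\begin{enumerate}
\item $(C^2) = -2$ and $(C,h) = 0$;
\item $(C^2) = 0$ and $(C,h) \in \{1,2\}$;
\item $(C^2) = 2$ and $h = 2C$ in $\NS(S)$.
\end{enumerate}
\end{theorem}

We also fix notation for a birational map $\psi : \P^3 \dashrightarrow \P^3$. It is given by four forms without common factor, whose common degree $e$ is the \emph{degree} of $\psi$. As $\psi$ is a morphism outside a set of codimension at least two, divisors can be pulled back, and $\deg \psi^*D = e \deg D$. The \emph{Jacobian divisor} $R$ is the effective divisor defined locally by the Jacobian determinant of $\psi$. From $K_{\P^3} \sim \psi^*K_{\P^3} + R$ we get
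\begin{equation}\label{degR}
\deg R = 4e - 4 .
\end{equation}

For an irreducible surface $E$, we write $\ord_E D$ for its coefficient in a divisor $D$, and $\psi(E)$ for the closure of its image. We say that $\psi$ \emph{contracts} $E$ if $\dim \psi(E) \le 1$. The contracted surfaces are components of $R$, so they are finite in number. If $E$ is not contracted, then $\psi^{-1}$ is defined at the generic point of the surface $\psi(E)$, so $\psi$ is an isomorphism near the generic point of $E$. Hence, for an irreducible surface $X$ that $\varphi := \psi^{-1}$ does not contract,
\begin{equation}\label{pullback}
\psi^*X = \varphi(X) + \sum_{E} \ord_E(\psi^*X)\, E ,
\end{equation}
where $E$ runs over the surfaces contracted by $\psi$.

\section{Proof of Theorem (\ref{main}).}\label{sect3}

Here we deduce Theorem (\ref{main}) from Proposition (\ref{linear}). By Theorem (\ref{exist}), there is a projective K3 surface $S$ with
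\[
\NS(S) = \Z^3 , \qquad ((x,y,z)^2) = 4\,(x^2 - 10y^2 - 14z^2) .
\]
Any such $S$ will do. All its intersection numbers are divisible by $4$. In particular, $(C^2) \ge 0$ for every irreducible curve $C \subset S$. Put
\[
h_1 := (1,0,0) , \qquad h_2 := (5,1,1) ,
\]
so that $(h_1^2) = (h_2^2) = 4$ and $(h_1,h_2) = 20$. After changing the sign of the basis if necessary, $h_1$ lies in the positive cone. Then so does $h_2$, as $(h_1,h_2) > 0$.

\begin{lemma}\label{models}
For $i = 1, 2$, the system $|h_i|$ embeds $S$ as a quartic $S_i \subset \P^3$.
\end{lemma}

\begin{proof}
The class of every irreducible curve lies in the closure of the positive cone, so $h_i$ is nef by the Hodge index theorem. Each exception in Theorem (\ref{embed}) involves an intersection number not divisible by $4$, so none occurs.
\end{proof}

\begin{lemma}\label{curves}
Every irreducible curve $C \subset S_1$ of degree less than $16$ is the complete intersection of $S_1$ with another surface.
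\end{lemma}

\begin{proof}
Let $(x,y,z)$ be the class of $C$. Then $\deg C = 4x$, so $1 \le x \le 3$. From $(C^2) \ge 0$ we get $10y^2 + 14z^2 \le 9$, so $y = z = 0$ and $C \in |\sO_{S_1}(x)|$. As $H^1(\P^3, \sO_{\P^3}(x-4)) = 0$, the equation of $C$ lifts to a form of degree $x$ on $\P^3$.
\end{proof}

\begin{lemma}\label{notproj}
$S_1$ and $S_2$ are not projectively equivalent.
\end{lemma}

\begin{proof}
A projective equivalence would induce an isometry of $\NS(S)$ taking $h_2$ to $h_1$, hence $h_2^{\perp}$ to $h_1^{\perp}$. The class $(2,1,0)$ lies in $h_2^{\perp}$ and has square $-24$. But a nonzero class $(0,y,z) \in h_1^{\perp}$ has square $-40y^2 - 56z^2 \le -40$.
\end{proof}

By Lemma (\ref{models}), $S_1$ and $S_2$ are isomorphic smooth quartics. A Cremona equivalence from $S_1$ to $S_2$ would be linear by Lemma (\ref{curves}) and Proposition (\ref{linear}), and Lemma (\ref{notproj}) rules this out. Theorem (\ref{main}) follows. \qed

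\begin{remark}
Oguiso's own examples can be recovered in the same way. There $\NS(S) = \Z h_1 \oplus \Z h_2$ with $(h_i^2) = 4$ and $(h_1,h_2) = 4\ell$, where $\ell \ge 5$. In the basis $h_1$, $h_2 - \ell h_1$ the form is $4(x^2 - (\ell^2-1)y^2)$, so the proofs of Lemmas (\ref{models}) and (\ref{curves}) apply, even for $\ell = 4$. Only Lemma (\ref{notproj}) needs Hodge theory. For very general $S$, every automorphism acts by $\pm 1$ on the transcendental lattice, hence on $\NS(S)^*/\NS(S)$, and so cannot take $h_1/4$ to $h_2/4$ (compare \cite[Sections 3 and 6]{Og17}).
\end{remark}

\section{Proof of Proposition (\ref{linear}).}\label{sect4}

Let $S$, $S'$ and $\varphi$ be as in Proposition (\ref{linear}). Put $\psi := \varphi^{-1}$, let $d$ and $e$ be the degrees of $\varphi$ and $\psi$, and let $R$ be the Jacobian divisor of $\psi$. We must show that $d = 1$. We start with a local computation, in which we use only that $S$ is smooth.

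\begin{lemma}\label{local}
Let $E$ be a surface contracted by $\psi$. Put $Z := \psi(E)$ and $k := \ord_E \psi^*S$. Then $\ord_E R \ge k$. If equality holds, then $Z$ is a curve contained in $S$, and every surface $M \subset \P^3$ satisfies
\[
\ord_E \psi^*M \le k \cdot \mult_Z M ,
\]
where $\mult_Z M$ is the multiplicity of $M$ at a general point of $Z$.
\end{lemma}

\begin{proof}
Take a small polydisc $U$ around a general point of $Z$, with analytic coordinates $(x,y,z)$ in which $Z$ is the origin or the $z$-axis. If $Z \subset S$, we arrange that $S \cap U = \{x = 0\}$, which is possible because $S$ is smooth. Otherwise we arrange that $S \cap U = \emptyset$.

Near a general point $p$ of $E \cap \psi^{-1}(U)$, we can write
\[
\psi^*x = t^a u , \qquad \psi^*y = t^b , \qquad \psi^*z = w ,
\]
where $t$ is a local equation of $E$, $u$ is a unit and $a, b \ge 1$. (The unit factor of $\psi^*y$ has been absorbed into $t$ by taking a $b$-th root.) Then
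\[
\psi^*(\rd x \wedge \rd y \wedge \rd z) = b\, t^{a+b-1}\, \rd u \wedge \rd t \wedge \rd w .
\]
We have $k = a$ if $Z \subset S$, and $k = 0$ otherwise. Therefore
\[
\ord_E R \ \ge\ a+b-1 \ \ge\ a \ \ge\ k .
\]

Suppose that equality holds throughout. Then $k = a \ge 1$, so $Z \subset S$. Also $b = 1$, and $\rd u \wedge \rd t \wedge \rd w$ does not vanish identically along $E$. After moving $p$ along $E$, we may thus take $(u,t,w)$ as local coordinates near $p$, and in them
\[
\psi(u,t,w) = (t^k u,\ t,\ w) .
\]
In particular $Z$ is a curve. Let $f = \sum c_{ij}(z)\, x^i y^j$ be an equation of $M$ in $U$. Then
\[
\psi^*f = \sum c_{ij}(w)\, u^i\, t^{ki+j} .
\]
Distinct pairs $(i,j)$ give distinct monomials in $u$ and $t$, so nothing cancels. Taking minima over the pairs with $c_{ij} \not\equiv 0$, we obtain
\[
\ord_E \psi^*M = \min\,(ki+j) \le k \min\,(i+j) = k \cdot \mult_Z M . \qedhere
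\]
\end{proof}

We now count degrees. Let $E$ run over the surfaces contracted by $\psi$, and put $k_E := \ord_E \psi^*S$. Formula \eqref{pullback} reads $\psi^*S = S' + \sum k_E E$. As $S$ and $S'$ are both quartics, it gives, together with \eqref{degR},
\begin{equation}\label{count}
\sum_E k_E \deg E = 4e - 4 = \deg R .
\end{equation}
By Lemma (\ref{local}), the divisor $R - \sum k_E E$ is effective. It has degree zero, so it vanishes. Thus the equality case of the lemma applies to every $E$, and each $C_E := \psi(E)$ is an irreducible curve in $S$.

For each $E$, choose a surface $T_E \supset C_E$ with
\[
4 \deg T_E \le \deg C_E .
\]
If $\deg C_E \ge 16$, take $T_E = S$. Otherwise take a surface that cuts out $C_E$ on $S$, which exists by hypothesis.

Let $H$ be a general plane and put $M := \varphi^*H$, a surface of degree $d$. The plane $H$ is not contracted by $\psi$, and it contains the image of no surface contracted by $\varphi$. So \eqref{pullback}, with $\varphi$ and $\psi$ exchanged, shows that $M$ is the irreducible surface $\psi(H)$. Since $\varphi(M) = H$ is general, $M$ is not a component of any of the finitely many $T_E$. B\'ezout's theorem for $M$ and $T_E$ gives
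\[
\mult_{C_E} M \cdot \deg C_E \le d \deg T_E ,
\]
so $\mult_{C_E} M \le d/4$. By Lemma (\ref{local}), $\ord_E \psi^*M \le k_E\, d/4$.

Finally, take degrees in \eqref{pullback} for $X = M$ and use \eqref{count}:
\[
de - 1 = \sum_E \ord_E(\psi^*M) \deg E \ \le\ \frac{d}{4} \sum_E k_E \deg E = de - d .
\]
Hence $d = 1$, that is, $\varphi \in \Aut(\P^3)$. \qed

\end{document}
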